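\documentclass{epl}
\title{\bf Logarithmic relaxation and breakdown of the Arrhenius law
in the two-dimensional Coulomb glass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\begin{document}
\maketitle
\begin{abstract}
Rigorous bounds are derived for the hopping dynamics of the 2D
random-site Coulomb glass. For the model with positional disorder
only, whose equilibration time was reported to follow an Arrhenius
law, the local charge correlation decays no faster than
$(T\ln t)^{-4}$. The relaxation time of the infinite system is thus
infinite at every temperature. After a quench, the memory of the
initial state decays no faster than $(\ln t)^{-8}$. If the
interaction is cut off at short distances, the relaxation time at low
temperature is still at least $\exp[c/(T\ln T)^2]$, with or without
random site energies.
\end{abstract}

Strongly localized electrons relax very slowly. Aging has been
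observed in the conductance of InO films~\cite{films}, and
non-exponential relaxation with a rapidly growing equilibration time
in two-dimensional electron systems in silicon~\cite{silicon}. These
effects are commonly attributed to the electron
glass~\cite{davies}, in which disorder competes with the unscreened
Coulomb repulsion.

The standard description of this state is the classical Coulomb glass
model. At half filling its Hamiltonian is
\begin{equation}\label{hamil}
H=\sum_i \varphi_i q_i+\sum_{i<j}J(x_i-x_j)\,q_iq_j\;,\qquad
q_i=\sigma_i/2=\pm 1/2\;,\qquad \sum_i q_i=0\;.
\end{equation}
Here, $\sigma_i=+1$ or $-1$ for an occupied or an empty site,
$\varphi_i$ is a site energy and $J$ is the $1/r$ interaction. The
$N=L^2$ positions $x_i$ are independent and uniformly distributed in a
periodic square of side $L$.

Grempel~\cite{grempel} simulated the dynamics of this model for
$\varphi_i=0$. He concluded that the equilibration time is finite at
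all $T>0$, with $\tau_{eq}\sim\exp(T_0/T)$, and that the system ages
at shorter times. Later simulations described the aging regime by
power laws~\cite{shimer}. For the lattice version of the model they
gave stretched exponentials and indications of a growth faster than
Arrhenius, whose form could not be determined~\cite{kirkengen}.
Mean-field theory yields windows of logarithmic~\cite{amir} or
power-law~\cite{bhandari} relaxation. Rare chessboard-like clusters
were proposed as the slow objects by Burin {\it et al.}~\cite{burin},
who estimated their rates and abundance.

In short-range random magnets, rare regions give a lower bound on
correlations, of the form $\exp[-K(\ln t)^2]$ in two
dimensions~\cite{griffiths}. To our knowledge no such bound has been
proved for the Coulomb glass. The difficulty is that a rare region
cannot be decoupled: the other electrons produce on it a fluctuating
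potential and field that are not bounded as $L\to\infty$. In this
Letter we control both, and show that the Arrhenius law fails in the
thermodynamic limit.

We use the dynamics of Ref.~\cite{grempel}, in which an electron hops
from $i$ to an empty site $j$ at the rate
\begin{equation}\label{rate}
\Gamma_{i\to j}=e^{-2|x_i-x_j|/\ell}\,
\min\left(1,e^{-\beta\Delta H}\right)\;,\qquad \beta=1/T\;.
\end{equation}
The units are the mean intersite distance, the Coulomb energy at that
distance and the microscopic hopping time. The localization length
$\ell$ is arbitrary\footnote{We treat the continuous-time process
defined by Eq.~(\ref{rate}). The Monte Carlo implementations of
Refs.~\cite{grempel,shimer} normalize the tunneling factor over the
available destinations.}. The Ewald interaction is $G(x,0)$, where
\begin{equation}\label{ewald}
G(x,z)={2\pi\over L^2}\sum_{k\ne0}{e^{ik\cdot x-|k||z|}\over|k|}
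={1\over\sqrt{x^2+z^2}}+{1\over L}\,
g\left({x\over L},{z\over L}\right)\;.
\end{equation}
The second form holds, with $g$ smooth, for $0\le z\le L$ and $x$ in
or near the cell centered at the origin. For $z>L$, $G$ decays
exponentially. Since $G-2\pi|z|/L^2$ is the periodic Green function of
the 3D Laplacian, ordinary electrostatics applies to neutral charge
distributions.

We consider two cases. The {\it pure model}, that of
Ref.~\cite{grempel}, has $J(x)=G(x,0)$ and $\varphi_i=0$. In the
{\it regularized model}, $J(x)$ is replaced for $|x|<a$ by any even
function bounded uniformly in $L$, where $a>0$ is arbitrary. Its site
energies either all vanish, or are drawn independently from a
distribution of bounded support whose density is bounded away from
zero near $\varphi=0$. We always let $L\to\infty$ first and drop terms
that vanish in this limit. The letters $K$ and $c$ denote positive
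constants that may change from line to line.

We start with the equilibrium correlations. Let $\mu$ be the Gibbs
measure, $\langle\cdots\rangle$ the corresponding average and $P_t$
the evolution operator. With an overbar for the disorder average, we
define
\begin{equation}\label{C}
\|f\|_t^2=\langle fP_tf\rangle-\langle f\rangle^2\;,\qquad
C(t)=\liminf_{L\to\infty}{1\over N}\,
\overline{\sum_i\|\sigma_i\|_t^2}\;,\qquad
\tau=\int_0^\infty C(t)\,dt\;.
\end{equation}
By detailed balance, $\|f\|_t^2$ is a non-negative quadratic form
bounded by $\langle f^2\rangle$. Any subset of the sites therefore
gives a lower bound on $C$. The spectral decomposition of $P_t$ and
the inequality $e^{-y}\ge1-y$ give
\begin{equation}\label{var}
\langle fP_tf\rangle\ge\langle f^2\rangle-t\,{\cal D}(f)\;,\qquad
{\cal D}(f)={1\over2}\sum_{\sigma,\sigma'}\mu(\sigma)\,
\Gamma_{\sigma\to\sigma'}\,[f(\sigma')-f(\sigma)]^2\;.
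\end{equation}
This is the usual variational approach to rare-region
bounds~\cite{griffiths}. Our first result is the following.

{\bf (I)} {\it In the pure model, for every $T>0$,}
\begin{equation}\label{res1}
\liminf_{t\to\infty}\,(T\ln t)^4\,C(t)\ge A
={\pi\over8}\int_1^2\!dv\;v\left(1-{1\over v}\right)^4
\arccos{v\over2}\approx5.6\times10^{-3}\;.
\end{equation}
{\it In particular $\tau=\infty$.}

The slow objects are compact triples of sites. Label a triple so that
$r_{13}$ is its longest side, and set
\begin{equation}\label{Delta}
\Delta={1\over2}\left({1\over r}-{1\over r_{13}}\right)\;,\qquad
r=\max(r_{12},r_{23})\;.
\end{equation}
The internal energy ${1\over4}\sum_{i<j}\sigma_i\sigma_j/r_{ij}$ is
lowest for the two states $\sigma_1=\sigma_3=-\sigma_2$. All other
states lie at least $\Delta$ higher. Since $r_{13}\le2r$, a triple
with $\Delta\ge B$ has diameter at most $1/(2B)$. To count these
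triples, write $r_{13}=vr$. Given site 2 and the site at distance $r$
from it, the third lies on an arc of length $2vr\arccos(v/2)$. Their
number per site is thus
\begin{equation}\label{density}
\int_1^2\!dv\;2v\arccos{v\over2}\int_0^{(1-1/v)/2B}\!2\pi r^3\,dr
={A\over2B^4}\;.
\end{equation}

Let $\lambda=\ln t$ be large, $R=t^2$ and $B\ge T\lambda$. Take site 2
as the origin. We call a triple with $\Delta\ge B$ {\it isolated} if
the other sites satisfy
\begin{equation}\label{isol}
|x_j|\ge\lambda^{-1/2}\;,\qquad
\sum_j{R^2\over x_j^2\,(x_j^2+R^2)}\le\Lambda\lambda\;,\qquad
\sum_je^{-|x_j|/\ell}\le\Lambda\;,
\end{equation}
where $\Lambda$ is a large constant. By Markov's inequality these
conditions fail with probability at most $K/\Lambda+o(1)$. Isolated
triples are disjoint, and their origins are at least $\lambda^{-1/2}$
apart.

We now bound the field acting on an isolated triple. We split the
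potential into a far part $U(x,R)=\sum_jq_jG(x-x_j,R)$ and a near part
with kernel $G(x,0)-G(x,R)$. The gradient of this kernel is at most
$KR^2/[x^2(x^2+R^2)]+KR/L^3$. By Eq.~(\ref{isol}), the near field on
the triple is at most $K\Lambda\lambda$ for every electron
configuration. A single charge contributes only $O(R^{-2})$ to
$\nabla U$, so it is immaterial whether the triple is included in $U$.

For the far part we use Onsager's device~\cite{onsager}. Spread each
charge over a sphere of radius $\rho_i$, the smaller of 1 and half the
distance to its nearest neighbor. By Newton's theorem the resulting
3D field energy obeys $W\le H+K\sum_i\rho_i^{-1}$. The mean of $H$ is
at most its infinite-temperature value. This holds in equilibrium and
also at any time after a quench from a random configuration, because
the free energy decreases while the entropy is initially maximal. That
value vanishes on disorder average, and $\overline{\rho_i^{-1}}\le K$.
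Hence the mean of $W$ is at most $KN$.

Call a triple {\it exposed} if $|\nabla U(x,R)|>1$ for some
$|x|\le R/4$. For $z>1$ the function $U(x,z)$ is harmonic and equals
the potential of the spheres. By the mean-value property, an exposed
triple therefore has a field energy of at least $cR^3$ within a
distance $R/2$ of the point at height $R$ above it. Any point of space
lies in at most $K\lambda R^2$ of these regions. It follows that
\begin{equation}\label{exposed}
\mbox{mean number of exposed isolated triples}\le KN\lambda/R\;.
\end{equation}

Now take $B=(1+\varepsilon)T\lambda$ and let
$p=\mu(\sigma_1\ne\sigma_3)$. If $\sigma_1\ne\sigma_3$, one internal
hop brings the triple to one of its two lowest states. This map is at
most two-to-one. If the triple is not exposed, it lowers $H$ by at
least $B-K\Lambda\lambda/B=B-O(1)$. Therefore
\begin{equation}\label{p}
p\le Kt^{-1-\varepsilon}+\mu(\mbox{exposed})\;,
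\end{equation}
with $K$ depending on $T$ and $\Lambda$.

Consider $u=(\sigma_1+\sigma_3)/2$. It has $\langle u^2\rangle=1-p$,
and $\langle u\rangle=0$ by particle-hole symmetry. Every hop that
changes $u$ begins or ends in a state with $\sigma_1\ne\sigma_3$, so
that ${\cal D}(u)\le K\Lambda p$. The parallelogram identity and
Eq.~(\ref{var}) yield
\[
\|\sigma_1\|_t^2+\|\sigma_3\|_t^2\ge2\|u\|_t^2\ge2\,(1-K\Lambda tp)\;.
\]
Summing over isolated triples and using Eqs.~(\ref{density}),
(\ref{exposed}) and (\ref{p}), we find
\[
C(t)\ge\left[1-{K\over\Lambda}-o(1)\right]{A\over B^4}
-O(t^{-\varepsilon})-O(\lambda/t)\;.
\]
Letting $t\to\infty$, and then $\Lambda\to\infty$ and
$\varepsilon\to0$, proves (I).

We turn to the evolution after a quench. Let two copies $a$ and $b$ of
a sample start from the same random configuration and evolve with
independent thermal noise~\cite{clones}. Their overlap is
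\begin{equation}\label{Q}
Q(t)=\liminf_{L\to\infty}{1\over N}\sum_i
\overline{\sigma_i^a(t)\,\sigma_i^b(t)}
=\liminf_{L\to\infty}{1\over N}\sum_i\overline{(P_t\sigma_i)^2}\;,
\end{equation}
where the average now includes the noise and the initial state. For
independent initial states the mean overlap vanishes by symmetry.
Thus $Q$ measures the memory of the initial state.

{\bf (II)} {\it In the pure model, for every $T>0$, there is a $c>0$
such that $Q(t)\ge c\,(\ln t)^{-8}$ for all large $t$.}

To prove this, fix a large $\Lambda$ and put $R_h=2\ell\lambda$. We
use isolated triples with $B=\Lambda'\lambda^2$ and impose one more
condition. Among the other sites in the disc of radius $2R_h$, we
require $\sum_{l\ne j}|x_j-x_l|^{-1}\le\lambda^2$ for every $j$. This
has probability $1-o(1)$. Indeed, the disc contains a pair closer than
$\lambda^{-3/2}$ with probability $O(1/\lambda)$. With such pairs
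omitted, each sum has mean $O(\lambda)$ and variance $O(\ln\lambda)$.
It then exceeds $\lambda^2$ with probability
$O(\lambda^{-4}\ln\lambda)$, and there are $O(\lambda^2)$ sites $j$ on
average.

Suppose that the triple is in one of its two lowest states and is not
exposed. Any hop involving it raises its internal energy by at least
$B$. For an internal hop, the external field changes this by $o(1)$.
For an exchange between its site $i$ and a site $j$ with
$|x_j|\le R_h$, the remaining change in $H$ is
$\pm[V(x_j)-V(x_i)]+O(\lambda^{1/2})$. Here $V$ is the potential of
all sites other than $j$ and the triple.

The far part contributes $O(R_h)$ to this difference. The near part
due to sites beyond $2R_h$ contributes at most $KR_h\Lambda\lambda$.
The sites within $2R_h$ contribute at most $\lambda^2$ at $x_j$ and,
by Eq.~(\ref{isol}), at most $KR_h\Lambda\lambda$ at $x_i$. For a large
constant $\Lambda'$, all these hops thus have $\Delta H\ge\lambda^2$.
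Hops longer than $R_h$ have total rate at most
$K\Lambda e^{-R_h/\ell}$. The escape rate is consequently at most
$K\Lambda t^{-2}$.

When the triple is exposed, its escape rate is at most $K\Lambda$.
Since Eq.~(\ref{exposed}) holds at all times, the mean number of
triples that escape before $t$ is $O(N\lambda/t)$. On average a
quarter of the triples start in a lowest state. If such a triple
escapes with probability $p'$, its sites have
$(P_t\sigma_i)^2\ge1-4p'$. Equation~(\ref{density}) then gives
$Q(t)\ge c\lambda^{-8}-O(\lambda/t)$, which proves (II).

Both results use the divergence of $1/r$ at short distances, which is
cut off in a real material. We next show that a cutoff does not
restore the Arrhenius law.

{\bf (III)} {\it In the regularized model there are $c>0$ and $T_1>0$
such that}
\begin{equation}\label{res3}
\tau\ge\exp\left[{c\over(T\ln T)^2}\right]\qquad
\mbox{\it for all }T<T_1\;.
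\end{equation}

The slow object is now an ordered array of the kind envisaged in
Ref.~\cite{burin}. Its barrier is the energy of a domain wall. The
main task is to show that the surrounding electrons cannot remove this
barrier by charging or polarizing the array.

Choose lengths $d\ge2a$ and $s\ge1$, with $d/s$ a small numerical
constant. For a large integer $n$, let
\[
M=M_0n\;,\qquad\alpha=\alpha_0\ln n\;,\qquad M_1=s\alpha M\;,\qquad
M_2=2e^2M_1/c_0\;.
\]
The constants $M_0\ge2s$ and $\alpha_0$ are fixed below, in this
order. The number $c_0<1$ is such that $G(0,z)-G(x,z)\ge1/(2z)$ for
$z\le c_0|x|$; it exists by Eq.~(\ref{ewald}). We prescribe the
disorder around the origin as follows.

(a) The {\it array} consists of $n\times n$ square plaquettes of side
$d$, parallel to the axes. They are centered on a square lattice of
spacing $s$ and lie within $|x|\le ns$. There is one site within
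$n^{-6}$ of each corner.

(b) There is one site within $s/10$ of each point of the same lattice
with $M-s\le|x|\le2M_2$, and it has $|\varphi_j|\le1/s$. No other sites
lie in $|x|\le2M_2+s$.

(c) For $|x|>M_2$, put $r(x)=K_1(\ln|x|)^{1/2}$. There is at least one
site within $r(x)/4$ of $x$, and there are at most $K_2\ln|x|$ within
$5r(x)$.

The region prescribed in (a) and (b) has area $O(n^2\ln^2n)$, so these
conditions have probability at least $\exp(-Kn^2\ln^2n)$. Given them,
(c) has probability at least $1/2$ for large constants $K_1$ and $K_2$.
This follows from the Chernoff bound, which gives a failure
probability $O(|x|^{-3})$ for each unit cell. Conditions (b) and (c)
imply that $\sum_j|x_j|^{-3}\le K/M$, the sum running over the sites
outside the array. We call these sites the environment, denote their
configuration by $\omega$ and their potential by $V_\omega$. On the
array, for every $\omega$,
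\begin{equation}\label{hess}
|\nabla\nabla V_\omega|\le K/M\;.
\end{equation}

No such bound holds for $V_\omega$ or $\nabla V_\omega$. In its place
we prove that the environment can always absorb charges cheaply. Let
$X$ be a set of $|X|\le4n^2$ auxiliary charges $\pm1$ in $|x|\le ns$.
They form groups of at most four, of diameter at most $2d$, and
distinct groups are at least $s/2$ apart. Let $E(\omega,X)$ be the
energy of the environment, plus its interaction with $X$, plus the
interaction between different groups. Put $w_j=\ln|x_j|$ for
$|x_j|\ge2M_2$, and $w_j=0$ otherwise.

{\it Lemma. For every $\omega$ and $X$ there is a configuration
$\omega'$ that carries the total charge of $\omega$ and $X$, is
obtained from $\omega$ by at most $|X|$ single-site flips, and
satisfies}
\begin{equation}\label{lemma}
E(\omega',\emptyset)\le E(\omega,X)+{K_0\over s}\,|X|
-\sum_{{\rm flips}\;j}w_j\;,
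\end{equation}
{\it where $K_0$ is a numerical constant.}

It suffices to eliminate one charge of $X$ at a cost of at most
$K_0/s-w_j$ and to iterate. Suppose that the charge is positive and
sits at $y$; otherwise reverse all charges and site energies. Call
{\it receiver} an empty site of the environment or a negative charge
of $X$. We find a suitable receiver by the minimum principle, a tool
familiar from the theory of jellium ground states~\cite{lry}.

Spread all charges of $\omega$ and $X$ over spheres of radius
$\rho=s/10$, and let $\Phi$ be their potential. By Newton's theorem,
moving the charge from $y$ to a receiver at $x_j$ changes $E$ by
\begin{equation}\label{move}
\Delta E\le\Phi(x_j)-\Phi(y)+O(1/s)+
O(\ln|x_j|)\,{\bf 1}_{|x_j|>M_2}\;.
\end{equation}
The errors account for the self-potentials, the site energy and the
charges closer than $\rho$. The electron-hole term $-J(x_j-y)\le K/L$
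has been dropped. The constants in $O(1/s)$ are numerical, here and
below.

To penalize distant receivers, we add a fictitious charge density in
the plane. The density $\varrho_0(x)=-\alpha G(x,M_1)/2\pi$ has zero
mean and obeys $|\varrho_0|\le K\alpha/(M_1+|x|)$. By
Eq.~(\ref{ewald}), its potential in the plane is, up to a constant,
\[
\psi_0(x)=\alpha\int_{M_1}^\infty[G(0,z)-G(x,z)]\,dz\;.
\]
The integrand is non-negative and $|\nabla\psi_0|\le K\alpha/M_1$.
Hence $\psi_0\ge0$ and $\psi_0(y)=O(1/s)$. For $|x|\ge M_2/2$ we also
have
\begin{equation}\label{growth}
\psi_0(x)\ge{\alpha\over2}\ln{c_0|x|\over M_1}
={\alpha\over2}\left(2+\ln{2|x|\over M_2}\right)
\ge{\alpha_0\over2}\ln|x|\;,
\end{equation}
because $M_2\le n^2$ for large $n$. Let $\varrho$ vanish for $|x|<M$
and equal $\varrho_0$ plus a constant elsewhere. The constant, which
is $O(L^{-2})$, is chosen to make $\omega$, $X$ and $\varrho$ together
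neutral. Removing the central disc changes the potential by
$O(\alpha M/M_1)=O(1/s)$. The potential $\psi$ of $\varrho$ thus
satisfies
\begin{equation}\label{psi}
\psi(x)-\psi(y)\ge\psi_0(x)-O(1/s)\;.
\end{equation}

The function $\Psi=\Phi+\psi$ is continuous in three dimensions. It
tends to zero as $|z|\to\infty$ and has zero average on distant
planes, so it attains its minimum. It is superharmonic away from the
negative charges. The minimum is therefore attained at a point $x^*$
that lies either on the sphere of a receiver or in the part $|x|\ge M$
of the plane. Put $r=4s$ if $|x^*|\le M_2$, and $r=r(x^*)$ otherwise.

In both cases there is a receiver within $r+\rho$ of $x^*$. If there
were none, $x^*$ would lie in the plane and all spheres meeting the
ball of radius $r$ around it would be positive. By (b) or (c), one of
them would lie within $r/2$. The average of $\Psi$ over the surface of
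the ball, minus $\Psi(x^*)$, would then be
\[
-\int_{\rm ball}\left({1\over|x-x^*|}-{1\over r}\right)dq
\le-{1\over2r}+\pi r\sup_{\rm ball}|\varrho|<0\;,
\]
since $r^2\sup|\varrho|\to0$ uniformly as $n\to\infty$. This
contradicts minimality.

Let $x_j$ be such a receiver. The spheres centered within $5r$ of
$x^*$ and the part of $\varrho$ within that distance produce a
potential bounded everywhere by some $D$. We may take $D=O(1/s)$ if
$|x^*|\le M_2$, and $D=O(\ln|x^*|)$ otherwise. The remainder $\Psi'$
of $\Psi$ is harmonic within $4r$ of $x^*$. In that ball
$\Psi'-\Psi(x^*)+D$ is non-negative, and it is at most $2D$ at the
center. Harnack's inequality bounds it by $12D$ within $2r$. Hence
$\Psi(x_j)\le\Psi(x^*)+12D\le\Psi(y)+12D$, and Eq.~(\ref{psi}) gives
\[
\Phi(x_j)-\Phi(y)\le12D-\psi_0(x_j)+O(1/s)\;.
\]
If $|x^*|\le M_2$, Eq.~(\ref{move}) yields $\Delta E\le K_0/s$, and
$w_j=0$. Otherwise Eq.~(\ref{growth}) yields
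$\Delta E\le(K-\alpha_0/2)\ln|x_j|$, with $K$ independent of
$\alpha_0$ for large $n$. This is at most $-w_j$ if $\alpha_0$ is
large. The lemma is proved.

We next compute the energy of the array, first with its sites exactly
at the corners. Let $\xi_i=+1$ on the upper right and lower left
corners of each plaquette, and $\xi_i=-1$ on the other two. The order
parameter is
\[
m={1\over4n^2}\sum_{i\in{\rm array}}\xi_i\sigma_i\;.
\]
A plaquette has two ground states, $\sigma_i=\eta\xi_i$ with
$\eta=\pm1$. Its other states, which we call defects, lie at least
$(1-1/\sqrt2)/d>1/(4d)$ higher. We assign $\eta=+1$ to the defects and
write $q_i=\eta\xi_i/2+\delta q_i$. The non-zero $\delta q_i=\pm1$ form
a set $X$ as in the lemma, with $|X|\le4N_d$, where $N_d$ is the
number of defects.

The charges $\eta\xi_i/2$ form a quadrupole. Its energy in a potential
$f$ is $\eta d^2/2$ times the average of $\partial_1\partial_2f$ over
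the plaquette. Two quadrupoles separated by $s\nu$, with
$\nu=(\nu_1,\nu_2)$, thus have the interaction
\begin{equation}\label{quad}
J_0\,\eta\eta'\left[\kappa(\nu)+O\left({d\over s|\nu|^6}\right)\right]
\;,\qquad J_0={d^4\over4s^5}\;,\qquad
\kappa(\nu)={105\,\nu_1^2\nu_2^2-12|\nu|^4\over|\nu|^9}\;.
\end{equation}
Nearest neighbors have the ferromagnetic value $\kappa=-12$. Moreover
$\kappa<0$ on the axes and $\kappa\le(57/4)|\nu|^{-5}$ everywhere.

Join each pair of plaquettes by a path that runs first horizontally
and then vertically. If their signs differ, the path contains a broken
nearest-neighbor bond. A given bond in direction $k=1,2$ lies on at
most $|\nu_k|$ paths of displacement $\nu$. The positive couplings
routed through one bond therefore add up to at most
\[
{57\over4}\sum_{\nu_1,\nu_2\ge1}{\nu_1+\nu_2\over|\nu|^5}
\le{57\over4}\,2^{5/2}\,[\zeta(3)-\zeta(4)]<10\;,
\]
where we used $|\nu|^2\ge(\nu_1+\nu_2)^2/2$. The error terms in
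Eq.~(\ref{quad}) add $O(d/s)$ per bond in the same way. Since $10<12$,
the quadrupole energy exceeds that of a uniform state by at least
$J_0N_b$ for small $d/s$, where $N_b$ is the number of broken bonds.

Call a configuration {\it disordered} if $|m|\le0.9$. Let $m_\eta$ be
the mean of $\eta$. There are $n^4(1-m_\eta^2)/4$ pairs of opposite
signs, and each bond lies on at most $n^3$ paths. Hence
$N_b\ge n(1-m_\eta^2)/4$. Since $|m-m_\eta|\le2N_d/n^2$, a disordered
configuration has either $N_d\ge n^2/40$ or $|m_\eta|\le0.95$. In both
cases
\begin{equation}\label{iso}
N_d+N_b\ge n/50\;.
\end{equation}

For now, let the site energies in the array be $\varphi_i=-2h\xi_i$,
which contributes $-4n^2hm$ to $H$. We claim that every disordered
configuration can be mapped to one with the same number of electrons
and an energy lower by at least
\begin{equation}\label{gain}
\gamma+\sum_{{\rm flips}\;j}w_j\;,\qquad\gamma=J_0n/100\;,
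\end{equation}
by changing the array and making at most $4n^2$ flips in the
environment.

Suppose first that $|\nabla V_\omega(0)|>n^3$. Apply the lemma to
charges $\pm1$ at $\pm y$, where $|y|=s/2$ and $y$ is antiparallel to
$\nabla V_\omega(0)$. At most two flips then lower the energy of the
environment by at least $sn^3-K+\sum w_j$. They change its interaction
with the array by $O(n)$, so the claim holds.

Suppose now that $|\nabla V_\omega(0)|\le n^3$. Since $4n^2$ flips
change the field by $O(1)$, the displacements of size $n^{-6}$ affect
all the energies involved by $o(1)$. Apply the lemma to the charges
$\delta q_i$, and put the array in the uniform state favored by $h$
(either one if $h=0$). Each $\delta q_i$ interacts with the other
quadrupoles with an energy $O(1/s)$. Each defect removed thus gains at
least $1/(4d)-O(1/s)\ge J_0$, for small $d/s$. By Eq.~(\ref{hess}), the
coupling of the quadrupoles to any environment is at most
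$Kd^2n^2/M$. We fix $M_0$ so that this is below $J_0n/400$. The total
gain is at least
\begin{equation}\label{total}
J_0(N_d+N_b)-{J_0n\over200}+4n^2(|h|-hm)
+\sum_{{\rm flips}\;j}w_j-o(1)\;,
\end{equation}
and the claim follows from Eq.~(\ref{iso}).

The original configuration is determined by its image, the original
state of the array and the list of flips. For $\beta\ge3$ we have
$\sum_je^{-\beta w_j}\le Kn^3$. Consequently
\begin{equation}\label{peierls}
\mu(\mbox{disordered})\le e^{-\beta\gamma}\,16^{n^2}
\Big(1+\sum_je^{-\beta w_j}\Big)^{4n^2}
\le e^{-\beta\gamma+Kn^2\ln n}\le e^{-\beta\gamma/2}\;.
\end{equation}
In the last step we have chosen
$n=\lfloor\varepsilon\beta/\ln^2\beta\rfloor$, with $\varepsilon$
fixed and $\beta$ large.

We also need the two ordered states to have comparable weights.
Without site energies, $h=0$ and $\langle m\rangle=0$ by symmetry. With
site energies, take a small fixed $h_0>0$. For $h=\pm h_0$,
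Eq.~(\ref{total}) shows that the bound (\ref{peierls}) also applies to
the event $\pm m\le1/2$. Thus $\langle m\rangle$ changes sign, and it
vanishes at some $|h|<h_0$ that depends on the rest of the disorder.
Changing each $\varphi_i$ in the array from this choice by less than
$T/(200n^2)$ multiplies all probabilities by factors between
$e^{-0.02}$ and $e^{0.02}$. In this window
\[
|\langle m\rangle|\le0.03\;,\qquad
\mu(\mbox{disordered})\le2e^{-\beta\gamma/2}\;.
\]
The site energies fall in the window with probability at least
$(cT/n^2)^{4n^2}\ge e^{-Kn^2\ln n}$.

Finally, let $u={\rm sign}\,m$. A hop changes $m$ by at most $1/n^2$,
so only hops between disordered configurations can change $u$. Hence
${\cal D}(u)\le Kn^2e^{-\beta\gamma/2}$. We also have
$\langle(m-u)^2\rangle^{1/2}\le0.11$, and so $|\langle u\rangle|\le0.14$.
For $t\le e^{\beta\gamma/4}$, Eq.~(\ref{var}) gives $\|u\|_t\ge0.98$
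and therefore $\|m\|_t\ge0.87$. By convexity,
\[
\sum_{i\in{\rm array}}\|\sigma_i\|_t^2\ge4n^2\|m\|_t^2\ge2n^2\;.
\]
By translation invariance, $C(t)$ may be computed as the disorder
average of $\sum\|\sigma_i\|_t^2$ over the disc $|x|\le ns$, divided by
its area. Keeping only the disorder prescribed above, we obtain
\begin{equation}\label{final}
C(t)\ge\exp(-Kn^2\ln^2n)\qquad\mbox{for}\quad
t\le\exp(\beta J_0n/400)\;.
\end{equation}
Thus
$\ln\tau\ge(J_0\varepsilon/800-K\varepsilon^2)\beta^2/\ln^2\beta$, with
$K$ independent of $\varepsilon$. Choosing $\varepsilon$ small proves
(III).

These results can be reconciled with the simulations. An equilibration
time is measured with a finite resolution $\delta$. By (I), the time
$\tau_\delta$ at which $C$ falls to $\delta$ obeys
$T\ln\tau_\delta\ge[1-o(1)](A/\delta)^{1/4}$ as $\delta\to0$ at fixed
$T$. The apparent activation energy therefore grows without bound as
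the resolution improves. Reference~\cite{grempel} found
$T_0\approx1/2$ for $N=256$. According to Eq.~(\ref{density}), such a
sample contains on average about eleven triples with $\Delta\ge1/2$,
but fewer than one with $\Delta\ge1$. This suggests that the fitted
$T_0$ reflects the highest barriers frequent enough to be detected.
The comparison is only indicative, since these triples are not well
isolated.

In summary, we proved that the relaxation time of the 2D random-site
Coulomb glass does not follow an Arrhenius law. With the pure $1/r$
interaction it is infinite at every temperature. The equilibrium
correlations and the memory of a quench then decay no faster than
powers of $\ln t$. With a short-distance cutoff, $\ln\tau$ grows at
least as $1/(T\ln T)^2$, and this remains true for bounded random site
energies of any strength.

Our results are lower bounds, and we have not shown that their
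exponents are optimal. They do not imply a thermodynamic transition at
$T>0$, and they do not determine the aging scaling functions. The
constant that our construction gives in Eq.~(\ref{res3}) is very
small, so the temperature at which deviations from the Arrhenius law
become observable in the regularized model remains open.

\end{document}
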